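\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Pc}{\mathcal{P}}

\title{A short proof of the almost sure location of the singular values of Gaussian block-Hankel large random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

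\begin{document}
\maketitle

\begin{abstract}
This paper concerns the $ML\times N$ matrix $\W_N$ obtained by stacking $M$ independent $L\times N$ complex Gaussian Hankel matrices, when $M\to\infty$ and $ML/N\to c_*\in(0,\infty)$. Loubaton proved that the eigenvalue distribution of $\W_N\W_N^*$ converges almost surely to the Marcenko-Pastur distribution, and that there are no outlying eigenvalues if $L=\mathcal{O}(N^{\alpha})$ with $\alpha<2/3$. We give a short self-contained proof of both statements. Multiplication by $\W_N$ is the sum of a creation operator and an annihilation operator, and on polynomials of low degree the creation operators involved are nearly multiples of isometries. This one estimate yields the limit distribution and both edges of the spectrum. The absence of outliers is obtained as soon as $M/\log N\to\infty$, hence for every $\alpha<1$.
\end{abstract}

\section{Introduction}

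\subsection{The problem and the results}

Let $w_{m,n}$, $1\le m\le M$, $1\le n\le N+L-1$, be independent centered complex Gaussian variables with $\E|w_{m,n}|^2=\sigma^2/N$ and $\E(w_{m,n}^2)=0$. They generate $M$ Hankel matrices, which we stack into an $ML\times N$ matrix:
\[
\W_N^{(m)}=(w_{m,i+j-1})_{1\le i\le L,\;1\le j\le N},
\qquad
\W_N=\big(\W_N^{(1)T},\ldots,\W_N^{(M)T}\big)^T .
\]
The integers $M$ and $L$ depend on $N$, and we always assume that, as $N\to\infty$,
\begin{equation}\label{eq:regime}
M\to\infty,\qquad c_N=\frac{ML}{N}\to c_*\in(0,\infty).
\end{equation}
We give a new proof of the two assertions that form the main theorem of \cite{Lou}:
\begin{itemize}
\item the eigenvalue distribution of $\W_N\W_N^*$ has the Marcenko-Pastur distribution as its almost sure limit;
\item if $M$ grows fast enough, then almost surely no eigenvalue remains away from the support of this limit.
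\end{itemize}
The second assertion is proved in \cite{Lou} for $L=\mathcal{O}(N^\alpha)$ with $\alpha<2/3$. Our argument needs only $M/\log N\to\infty$.

\subsection{Motivation}

Up to a permutation of its rows, $\W_N\W_N^*$ is the sample covariance matrix of $L$ consecutive values of an $M$-variate white noise. Subspace methods attribute to a signal any eigenvalue lying outside the noise bulk, so one must know that the noise creates no such eigenvalue. The proof in \cite{Lou} is long, and the exponent $2/3$ appears at several of its steps, which led to the conjecture that this exponent is optimal. A direct argument shows that the Hankel structure enters only through the fact that each variable occupies at most $L$ entries, in distinct rows and columns.

\subsection{On the literature}

The proof in \cite{Lou} follows the method of Haagerup and Thorbj{\o}rnsen \cite{HT05}. It expands the expected resolvent to second order, which requires Toeplitzification operators and nested inductions on mixed moments. The limit distribution for temporally correlated sequences is studied in \cite{LM}.

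To our knowledge, the shortest existing route to both edges is the intrinsic freeness theorem of Bandeira, Boedihardjo and van Handel \cite[Theorem 2.1]{BBvH}. Combined with a computation of the spectrum of the associated free operator, it excludes outliers when $M/(\log N)^3\to\infty$. The failure of the conjecture of \cite{Lou} is thus already implicit in that work. Its proof interpolates between the matrix and a model built from large Wigner matrices, and controls crossings in high moments of the resolvent.

The work closest to ours is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They let a Gaussian matrix act on polynomials of low degree, split it into creation and annihilation parts, and obtain upper bounds on its norm. Their Theorem 1.6 is suited to the upper edge when $M/\log N\to\infty$. We borrow this point of view. Lemma \ref{le:main} below is a rectangular, two-sided form of their estimate, and its Cauchy-Schwarz step is the one in \cite[Proposition 1.3]{BKNPW}. What we add is the use of this estimate as a near-isometry, so that it also gives the lower edge, the rank and the limit distribution. No resolvent, interpolation, free probability or enumeration of pairings is then needed.

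The other ideas have classical sources. For free creation operators, which are exact isometries, the triangle inequality is a standard way to get the bounds $\sqrt a\pm\sqrt b$ met below; see \cite{HT99} for random matrix bounds of this form. Taking moments about the midpoint of the support goes back to Bai and Yin \cite{BY}. Orthogonal polynomials are used to identify limit distributions in \cite{Sod}, and the concentration argument for linear statistics is that of \cite{GZ}.

\subsection{Overview of the paper}

We prove the following statement.

\begin{theorem}\label{th:main}
Assume \eqref{eq:regime}.
\begin{itemize}
\item[(i)] Almost surely, the empirical eigenvalue distribution $\hat\mu_N$ of $\W_N\W_N^*$ converges weakly to the Marcenko-Pastur distribution $\mu$ with parameters $\sigma^2,c_*$.
\item[(ii)] Assume also that $M/\log N\to\infty$. Let $\epsilon>0$ and
\[
\mathcal{I}_\epsilon=\big[\sigma^2(1-\sqrt{c_*})^2-\epsilon,\ \sigma^2(1+\sqrt{c_*})^2+\epsilon\big].
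\]
Almost surely, the following holds for all large $N$. If $c_*\le1$, every eigenvalue of $\W_N\W_N^*$ belongs to $\mathcal{I}_\epsilon$. If $c_*>1$, the eigenvalue $0$ has multiplicity exactly $ML-N$, and the other $N$ eigenvalues belong to $\mathcal{I}_\epsilon$.
\end{itemize}
\end{theorem}

If $L=\mathcal{O}(N^\alpha)$ with $\alpha<1$, then $M=c_NN/L$ is at least of order $N^{1-\alpha}$. Theorem \ref{th:main} therefore contains Theorem 1.1 of \cite{Lou}. Some logarithmic growth of $M$ is needed in (ii): $\W_N$ contains an $L\times L$ Hankel matrix, whose norm is of order $(L\log L/N)^{1/2}$ by \cite{Mec}, and this diverges when $M=o(\log N)$.

In Section \ref{sec:prelim}, we write $\W_N$ as a Gaussian series and introduce two creation operators. Section \ref{sec:eval} contains the basic estimate on these operators. We deduce (i) from it in Section \ref{sec:MP} by a three-term recursion, and (ii) in Section \ref{sec:location} by the triangle inequality. The last two sections are independent of each other.

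\subsection{General notations and tools}

We write $\W$ for $\W_N$. The Euclidean norm of a vector is $|\x|$, the Frobenius norm of a matrix is $\|\A\|_F$, its decreasingly ordered singular values are $s_i(\A)$, and $[x]_+=\max(x,0)$.

The probability measure $\mu$ has compact support. Its Stieltjes transform $t(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$ satisfies the defining equation $t=(-z+\sigma^2/(1+\sigma^2c_*t))^{-1}$, that is,
\begin{equation}\label{eq:MP}
\sigma^2c_*\,z\,t^2+(z+\sigma^2c_*-\sigma^2)\,t+1=0 .
\end{equation}

Two textbook inequalities are used, both at the end of Section \ref{sec:MP}.
\begin{itemize}
\item \textbf{Mirsky's inequality} \cite[Section 7.3]{HJ}. Matrices $\A,\A'$ of the same size satisfy $\sum_i(s_i(\A)-s_i(\A'))^2\le\|\A-\A'\|_F^2$.
\item \textbf{Gaussian concentration} \cite[Theorem 5.6]{BLM}. If $g$ is a standard real Gaussian vector and $F$ is a real $\kappa$-Lipschitz function, then $\mathbb{P}(|F(g)-\E F(g)|>\delta)\le2e^{-\delta^2/(2\kappa^2)}$ for $\delta>0$.
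\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $g=(g_k)$ be a finite family of independent standard real Gaussian variables. We consider $K\times K'$ matrices $\X=\sum_kg_k\A_k$ whose deterministic coefficients satisfy, for some $a,b,v>0$ and all complex numbers $z_k$,
\begin{equation}\label{eq:hyp}
\sum_k\A_k\A_k^*=a\,\I_K,\qquad
\sum_k\A_k^*\A_k=b\,\I_{K'},\qquad
\Big\|\sum_kz_k\A_k\Big\|_F^2\le v^2\sum_k|z_k|^2 .
\end{equation}
The matrix $\X^*$ then satisfies the same conditions, with $a$ and $b$ exchanged.

\begin{lemma}\label{le:hankel}
The matrix $\W$ is of this form, with $a=\sigma^2$, $b=\sigma^2c_N$ and $v^2=\sigma^2L/N=\sigma^2c_N/M$.
\end{lemma}

\begin{proof}
Let $\Eb_{m,n}$ be the matrix with ones at the positions that $w_{m,n}$ occupies in $\W$, and zeros elsewhere. It has at most $L$ ones, in distinct rows and columns, and each position belongs to exactly one $\Eb_{m,n}$. Hence
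\[
\sum_{m,n}\Eb_{m,n}\Eb_{m,n}^*=N\,\I_{ML},\qquad \sum_{m,n}\Eb_{m,n}^*\Eb_{m,n}=ML\,\I_N .
\]
Write $w_{m,n}=\sigma(2N)^{-1/2}(g_{m,n,0}+\mathrm{i}g_{m,n,1})$ and $\A_{m,n,r}=\sigma(2N)^{-1/2}\,\mathrm{i}^r\,\Eb_{m,n}$ for $r=0,1$. The two identities in \eqref{eq:hyp} follow. The inequality follows from the disjointness of the supports and from $|z+\mathrm{i}z'|^2\le2(|z|^2+|z'|^2)$.
\end{proof}

Let $\Pc_d$ be the space of polynomials in $g$ of degree at most $d$, with values in $\mathbb{C}^K$ or in $\mathbb{C}^{K'}$ according to the context. Polynomials are given the scalar product $\langle\xi,\eta\rangle=\E(\xi(g)^*\eta(g))$, with norm $\|\xi\|$. Put $\partial_k=\partial/\partial g_k$. By Gaussian integration by parts, the adjoint of $\partial_k$ on polynomials is $\partial_k^*=g_k-\partial_k$. Therefore
\begin{equation}\label{eq:ccr}
g_k=\partial_k+\partial_k^*,\qquad \partial_k\partial_l^*=\delta_{kl}+\partial_l^*\partial_k .
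\end{equation}
The symmetric operator $\sum_k\partial_k^*\partial_k=\sum_kg_k\partial_k-\sum_k\partial_k^2$ maps $\Pc_d$ into itself. It multiplies each monomial by its degree, up to terms of lower degree, so its eigenvalues on $\Pc_d$ are at most $d$. This gives
\begin{equation}\label{eq:bernstein}
\sum_k\|\partial_k\xi\|^2\le d\,\|\xi\|^2,\qquad\xi\in\Pc_d .
\end{equation}

We define the two creation operators
\[
U=\sum_k\A_k^*\,\partial_k^*,\qquad V=\sum_k\A_k\,\partial_k^* .
\]
They map $\Pc_d$ into $\Pc_{d+1}$. Their adjoints $U^*=\sum_k\A_k\partial_k$ and $V^*=\sum_k\A_k^*\partial_k$ lower the degree and vanish on constant vectors. By \eqref{eq:ccr}, multiplication by $\X^*$ and by $\X$ is given by
\begin{equation}\label{eq:split}
\X^*=U+V^*,\qquad\X=U^*+V .
\end{equation}

\section{Evaluation of the creation operators}\label{sec:eval}

We show that $U/\sqrt a$ and $V/\sqrt b$ are nearly isometric on $\Pc_d$ when $dv^2$ is small.

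\begin{lemma}\label{le:main}
For $\xi,\eta\in\Pc_d$,
\begin{equation}\label{eq:main}
\|U^*U\xi-a\xi\|\le dv^2\|\xi\|,\qquad\|V^*V\eta-b\eta\|\le dv^2\|\eta\| .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is the first one for $\X^*$, so we consider $U$. By \eqref{eq:hyp} and \eqref{eq:ccr},
\[
U^*U-a=\sum_{k,l}\A_k\A_l^*\,\partial_l^*\partial_k .
\]
This operator is symmetric and maps $\Pc_d$ into itself, so it suffices to bound its quadratic form. Put $\x_k=\partial_k\xi$, and let $\Z_i=\sum_k\x_k(i)\A_k$, where $\x_k(i)$ is the $i$-th coordinate of $\x_k$. Then
\[
\langle\xi,(U^*U-a)\xi\rangle=\E\sum_{k,l}\x_l^*\A_k\A_l^*\x_k
=\E\sum_{i,i',j}\overline{(\Z_i)_{i'j}}\;(\Z_{i'})_{ij}.
\]
By the Cauchy-Schwarz inequality, then \eqref{eq:hyp} and \eqref{eq:bernstein}, the modulus of this expression is at most
\[
\E\sum_i\|\Z_i\|_F^2\le v^2\,\E\sum_k|\x_k|^2\le dv^2\|\xi\|^2 .\qedhere
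\]
\end{proof}

\begin{corollary}\label{co:norms}
For $\xi\in\Pc_d$,
\begin{equation}\label{eq:isometry}
\big|\,\|U\xi\|-\sqrt a\,\|\xi\|\,\big|\le v\sqrt d\,\|\xi\| .
\end{equation}
On $\Pc_d$, the norms of $U$ and $U^*$ are at most $\sqrt a+v\sqrt d$, and those of $V$ and $V^*$ are at most $\sqrt b+v\sqrt d$.
\end{corollary}

\begin{proof}
Lemma \ref{le:main} gives $\big|\|U\xi\|^2-a\|\xi\|^2\big|\le dv^2\|\xi\|^2$. Since $|x-y|^2\le|x^2-y^2|$ for $x,y\ge0$, we get \eqref{eq:isometry} and the bound on $U$. If $\eta\in\Pc_d$, then $U^*\eta\in\Pc_d$, and therefore
\[
\|U^*\eta\|^2=\langle\eta,UU^*\eta\rangle\le(\sqrt a+v\sqrt d)\,\|\eta\|\,\|U^*\eta\| .
\]
The same argument applies to $V$ and $V^*$.
\end{proof}

\section{Convergence to the Marcenko-Pastur distribution}\label{sec:MP}

In this section we prove Theorem \ref{th:main}(i). We take $\X=\W$ and $\Sb=\W\W^*$, so that $a=\sigma^2$, $b\to b_*=\sigma^2c_*$ and $v\to0$. Define monic polynomials, which do not depend on $N$, by
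\[
\pi_0=1,\qquad\pi_1=\lambda-a,\qquad\pi_{j+1}=(\lambda-a-b_*)\pi_j-ab_*\pi_{j-1}\quad(j\ge1).
\]

\begin{proposition}\label{pr:moments}
For each $j\ge1$, we have $\E\int\pi_j\,d\hat\mu_N\to0$ and $\int\pi_j\,d\mu=0$.
\end{proposition}

\begin{proof}
Let $\e$ be a vector of the canonical basis of $\mathbb{C}^{ML}$, viewed as a constant polynomial, and put $\zeta_j=(VU)^j\e$. We write $\xi\simeq\eta$ if $\xi-\eta$ has degree bounded independently of $N$ and $\|\xi-\eta\|\to0$, uniformly in $\e$. By Corollary \ref{co:norms}, this relation is preserved by $U,U^*,V,V^*$, hence by $\X$ and $\X^*$. Moreover, $\|\zeta_j\|$ and $\|U\zeta_j\|$ are bounded for each fixed $j$. Thus \eqref{eq:split} and Lemma \ref{le:main} give
\begin{align*}
\X U\zeta_j&=\zeta_{j+1}+U^*U\zeta_j\simeq\zeta_{j+1}+a\zeta_j &&(j\ge0),\\
\X^*\zeta_j&=U\zeta_j+V^*VU\zeta_{j-1}\simeq U\zeta_j+b_*U\zeta_{j-1}&&(j\ge1),
\end{align*}
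while $\X^*\zeta_0=U\zeta_0$. Combining these relations, we obtain
\[
\Sb\zeta_0\simeq\zeta_1+a\zeta_0,\qquad
\Sb\zeta_j\simeq\zeta_{j+1}+(a+b_*)\zeta_j+ab_*\zeta_{j-1}\quad(j\ge1).
\]
This is the recursion defining the $\pi_j$, so $\pi_j(\Sb)\e\simeq\zeta_j$ by induction. For $j\ge1$, we have $\langle\e,\zeta_j\rangle=\langle V^*\e,U\zeta_{j-1}\rangle=0$. Hence $\E(\e^*\pi_j(\Sb)\e)\to0$, and averaging over $\e$ proves the first claim.

For the second claim, let $u>0$ be small and put $z=(1+au)(1+b_*u)/u$. The recursion gives, uniformly on the support of $\mu$,
\[
\sum_{j\ge0}\pi_j(\lambda)u^j=\frac{1+b_*u}{1-(\lambda-a-b_*)u+ab_*u^2}=\frac{1+b_*u}{u\,(z-\lambda)} .
\]
For this $z$, the roots of \eqref{eq:MP} are $-u/(1+b_*u)$ and $-1/(b_*(1+au))$. Since $t(z)\to0$ as $u\to0$, the value $t(z)$ is the first root. Integrating against $\mu$, we find $\sum_ju^j\int\pi_j\,d\mu=1$ for all small $u>0$, which is the claim.
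\end{proof}

The $\pi_j$ form a basis of the polynomials, so the moments of $\E\hat\mu_N$ converge to those of $\mu$. As $\mu$ has compact support, $\E\hat\mu_N\to\mu$ weakly.

It remains to remove the expectation. Let $\phi$ be a real smooth function with compact support, let $\ell>0$ be a Lipschitz constant of $s\mapsto\phi(s^2)$, and put $F(g)=\int\phi\,d\hat\mu_N$. By the Cauchy-Schwarz inequality, Mirsky's inequality and Lemma \ref{le:hankel},
\[
|F(g)-F(g')|\le\frac{\ell}{\sqrt{ML}}\,\|\W(g)-\W(g')\|_F\le\frac{\ell\sigma}{\sqrt{MN}}\,|g-g'| .
\]
Gaussian concentration gives $\mathbb{P}(|F-\E F|>\delta)\le2\exp(-\delta^2MN/(2\ell^2\sigma^2))$, which is summable in $N$. By the Borel-Cantelli lemma, $\int\phi\,d\hat\mu_N\to\int\phi\,d\mu$ almost surely. Letting $\phi$ run through a countable family that is uniformly dense among the continuous functions with compact support proves (i). \qed

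\section{Almost sure location of the eigenvalues}\label{sec:location}

We first prove a non-asymptotic bound for any matrix $\X$ satisfying \eqref{eq:hyp}.

\begin{proposition}\label{pr:location}
Let $p\ge1$ be an integer, and put
\[
\lambda_\pm=\Big[\sqrt a\pm\big(\sqrt b+2v\sqrt{2p}\big)\Big]_+^2,\qquad\rho=\frac{\lambda_+-\lambda_-}{2}.
\]
For each $\delta>0$, the probability that $\X\X^*$ has an eigenvalue outside $[\lambda_--\delta,\lambda_++\delta]$ is at most $K(1+\delta/\rho)^{-2p}$.
\end{proposition}

\begin{proof}
Let $\xi\in\Pc_{2p}$. Since $\X^*\xi=U\xi+V^*\xi$, the triangle inequality and Corollary \ref{co:norms} give
\[
\big|\,\|\X^*\xi\|-\sqrt a\,\|\xi\|\,\big|
\le\big|\,\|U\xi\|-\sqrt a\,\|\xi\|\,\big|+\|V^*\xi\|
\le\big(\sqrt b+2v\sqrt{2p}\big)\|\xi\| .
\]
Hence $\lambda_-\|\xi\|^2\le\langle\xi,\X\X^*\xi\rangle\le\lambda_+\|\xi\|^2$. In other words, the matrix
\[
\T=\X\X^*-\frac{\lambda_++\lambda_-}{2}\,\I_K
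\]
satisfies $|\langle\xi,\T\xi\rangle|\le\rho\|\xi\|^2$ on $\Pc_{2p}$. The form $\langle\eta,\T\xi\rangle$ is Hermitian, so $|\langle\eta,\T\xi\rangle|\le\rho\|\eta\|\|\xi\|$ for all $\xi,\eta\in\Pc_{2p}$. The entries of $\T$ have degree at most $2$, so we may take $\eta=\T\xi$ when $\xi\in\Pc_{2p-2}$. This gives
\[
\|\T\xi\|\le\rho\,\|\xi\|,\qquad\xi\in\Pc_{2p-2}.
\]
Applying this inequality $p$ times, starting from each vector $\e_i$ of the canonical basis, we get
\[
\E\,\Tr\,\T^{2p}=\sum_{i=1}^K\|\T^p\e_i\|^2\le K\rho^{2p}.
\]
An eigenvalue of $\X\X^*$ outside $[\lambda_--\delta,\lambda_++\delta]$ forces $\Tr\,\T^{2p}>(\rho+\delta)^{2p}$. Markov's inequality completes the proof.
\end{proof}

We now prove Theorem \ref{th:main}(ii). Take $\X=\W$ if $c_*\le1$, and $\X=\W^*$ if $c_*>1$. Choose $p=\lceil(M\log N)^{1/2}\rceil$. The assumption $M/\log N\to\infty$ gives
\[
pv^2=\sigma^2c_N\,\frac{p}{M}\to0,\qquad\frac{p}{\log N}\to\infty .
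\]
By the first limit, in both cases $\lambda_\pm\to\sigma^2(1\pm\sqrt{c_*})^2$ and $\rho\to2\sigma^2\sqrt{c_*}$. By the second, and since $K=\mathcal{O}(N)$, the bound of Proposition \ref{pr:location} with $\delta=\epsilon/2$ is at most $N^{-2}$ for large $N$. The Borel-Cantelli lemma shows that almost surely, for large $N$, all the eigenvalues of $\X\X^*$ belong to $\mathcal{I}_\epsilon$.

This is the required statement when $c_*\le1$. When $c_*>1$, we may decrease $\epsilon$ so that $\mathcal{I}_\epsilon\subset(0,\infty)$. The $N$ eigenvalues of $\W^*\W$ are then positive and lie in $\mathcal{I}_\epsilon$. They are the nonzero eigenvalues of $\W\W^*$, whose kernel therefore has dimension $ML-N$. \qed

\end{document}
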